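\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ex{{\mathrm{ex}}}
\def\Nm{{\mathrm{Nm}}}
\newcommand{\K}{K^{(r)}_{s,t}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Forbidding $K^{(r)}_{s,t}$ for odd $r$ -- a solution of the parity
problem of Brada\v{c}, Gishboliner, Janzer and Sudakov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We show that $\ex(n,\K)\le n^{r-\frac1s-\frac1{2(s-1)}+o(1)}$ whenever $r\ge3$ is odd and $s\ge 3$. Here $\K$ is the $r$-uniform hypergraph in which each of $s$ vertices is joined to each of $t$ disjoint $(r-1)$-sets. Brada\v{c}, Gishboliner, Janzer and Sudakov proved that for large $t$ the order of magnitude is $n^{r-1/(s-1)}$ if $r$ is even and is smaller if $r=3$, and they left odd $r\ge5$ open. Our bound shows that parity is what decides. For $r=3$ the new exponent lies halfway between $3-1/(s-1)$ and the value $3-2/s$ conjectured by Mubayi and Verstra\"ete in 2004.
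\end{abstract}

\section{Introduction}
An \emph{$r$-graph} is a family of $r$-element sets, called edges, and $|G|$ denotes the number of edges of $G$. We call $G$ \emph{$F$-free} if no subhypergraph of $G$ is isomorphic to $F$. The Tur\'an number of an $r$-graph $F$ is
$$\ex(n,F)=\max\{|G|\,:\,G\hbox{ is an $F$-free $r$-graph on $n$ vertices}\}.$$
Implied constants may depend on the parameters $r,s,t$ below, but not on $n$.

The complete bipartite graph $K_{s,t}$ can be made $r$-uniform by adding the same $r-2$ vertices to all of its edges. This gives the \emph{$r$-extension}, studied by Mubayi \cite{mubayi} and, in the case of $C_4=K_{2,2}$, by Anstee, Sali and Wu \cite{ASW}. Mubayi and Verstra\"ete \cite{MV} introduced the opposite version, in which each of the $t$ vertices receives its own new vertices.

\begin{defn}\label{def:K}
Let $X,Y_1,\ldots,Y_t$ be pairwise disjoint sets with $|X|=s$ and $|Y_i|=r-1$. The $r$-graph $\K$ has the edges $\{x\}\cup Y_i$, where $x\in X$ and $1\le i\le t$. The elements of $X$ are its \emph{apexes} and the sets $Y_i$ are its \emph{petals}.
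\end{defn}

They proved $\ex(n,K^{(3)}_{s,t})=O(n^{3-1/s})$, gave a construction with $\Omega(n^{3-2/s})$ edges for $t>(s-1)!$, and expected the construction to have the correct order.

\begin{conj}\label{conj:MV}\cite{MV}
If $2\le s\le t$, then $\ex(n,K^{(3)}_{s,t})=\Theta(n^{3-2/s})$.
\end{conj}

The case $s=2$ was studied further in \cite{EJM}. The strongest earlier result that we know for $s\ge 3$ is due to Brada\v{c}, Gishboliner, Janzer and Sudakov.

\begin{theorem}\label{thm:BGJS}\cite{BGJS}
Let $r,s\ge3$ and $t\ge2$. Then
\begin{equation}\label{eq:BGJS}
\ex(n,\K)=O\big(n^{r-\frac1{s-1}}\big).
\end{equation}
This order is attained if $r$ is even and $t$ is large in terms of $s$. If $r=3$, then the exponent can be lowered by some $\varepsilon_s>0$.
\end{theorem}

They suggested that the behaviour may depend on the parity of $r$, which leaves the following question.

\begin{problem}\label{prob}\cite{BGJS}
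Can the exponent in (\ref{eq:BGJS}) be lowered for every odd $r$?
\end{problem}

The answer is given by our main result.

\begin{theorem}\label{thm:main}
Let $r\ge3$ be odd, $s\ge3$ and $t\ge2$. Then
\[
\ex(n,\K)\le n^{r-\frac1s-\frac1{2(s-1)}}(\log n)^{O(1)}.
\]
If $t>(s-1)!$, then also $\ex(n,\K)=\Omega\big(n^{r-\frac1s-\frac1{s-1}}\big)$.
\end{theorem}

The upper bound is the new part. The lower bound is a short combination of known constructions, and for $r=3$ it is weaker than that of \cite{MV}. We include it to show that the deficit in the exponent has the right order in $s$.

Our proof loosely resembles that of \cite{ASW}. There the lower bound comes from Mubayi's hypergraph, in which a single equation controls all links at once. The upper bound removes vertices at the price of a factor $n$ each, until a small core remains on which two forbidden patterns together force a fractional exponent. We also use one equation to control many links. For the upper bound we strip off all but three vertex classes at the price $n^{r-3}$, and then play two constraints against each other. The petals of $\K$ are disjoint, so the stripped vertices have to be set free again. This is done by Proposition~\ref{prop:hereditary}. Covering common links by few vertices is a device from \cite{MV,BGJS}, and passing to common neighbourhoods is the method of dependent random choice \cite{FS}.

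Parity enters the upper bound only through the following observation.

\begin{proposition}\label{prop:parity}
Consider a directed graph without loops on an odd number of vertices, in which some arrow leaves every vertex. Then there are three distinct vertices $i,j,l$ with $i\to j\to l$.
\end{proposition}
\begin{proof}
For every $i$ choose an arrow $i\to\pi(i)$. If there is no such triple, then $\pi(\pi(i))=i$ for all $i$. Since $\pi$ has no fixed point, it splits the vertices into pairs, which is impossible.
\end{proof}

Theorem~\ref{thm:main} lowers the exponent in (\ref{eq:BGJS}) by $\frac{s-2}{2s(s-1)}$, up to logarithms, and so solves Problem~\ref{prob}. Together with Theorem~\ref{thm:BGJS} it shows that, for $r,s\ge3$ and large $t$,
\[
\ex(n,\K)=\Theta\big(n^{r-\frac1{s-1}}\big)\quad\hbox{if and only if $r$ is even.}
\]
For $r=3$ our exponent is the average of $3-\frac1{s-1}$ and $3-\frac2s$. For example, $\ex(n,K^{(3)}_{3,t})\le n^{29/12+o(1)}$, while (\ref{eq:BGJS}) gives the exponent $30/12$ and Conjecture~\ref{conj:MV} predicts $28/12$. We do not prove Conjecture~\ref{conj:MV} itself.

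\section{Proof of the theorem}
The lower bound rests on two facts about norm graphs.

\begin{theorem}\label{thm:norm}
\begin{itemize}
\item[(a)] \cite{KRS} Let $q$ be a prime power and let $\Nm:\mathbb{F}_{q^m}\to\mathbb{F}_q$ be the norm. If $c_1,\ldots,c_m\in\mathbb{F}_{q^m}$ are distinct and $b_1,\ldots,b_m\in\mathbb{F}_q$, then the system $\Nm(z+c_i)=b_i$, $1\le i\le m$, has at most $m!$ solutions $z\in\mathbb{F}_{q^m}$.
\item[(b)] \cite{ARS} If $t>(s-1)!$, then $\ex(n,K_{s,t})=\Omega(n^{2-1/s})$.
\end{itemize}
\end{theorem}

Let $t>(s-1)!$ and $r=2h+1$. Let $q$ be the largest power of two with $n_0:=q^{s-1}\le n/r$, and take disjoint copies $V_1,\ldots,V_r$ of $\mathbb{F}_{q^{s-1}}$. For a suitable $c\in\mathbb{F}_q$ the equation
\begin{equation}\label{eq:sum}
\Nm(x_1+x_2)+\Nm(x_3+x_4)+\cdots+\Nm(x_{2h-1}+x_{2h})=c
\end{equation}
has at least $n_0^{2h}/q$ solutions with $x_i\in V_i$. A norm construction also underlies the even case of Theorem~\ref{thm:BGJS}, and the substitution used below is that of \cite{ARS}.

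By (b) there is a $K_{s,t}$-free bipartite graph $\Gamma$ between $V_1$ and $V_r$ with $\Omega(n_0^{2-1/s})$ edges. Declare $\{x_1,\ldots,x_r\}$ to be an edge if (\ref{eq:sum}) holds and $x_1x_r\in\Gamma$. Averaging over all relabellings of the side $V_1$ of $\Gamma$, we may assume that there are at least
\[
\frac{n_0^{2h}}{q}\cdot\frac{|\Gamma|}{n_0}=\Omega\big(n^{r-\frac1s-\frac1{s-1}}\big)
\]
edges.

Suppose that this $r$-graph contains $\K$. All apexes $a_1,\ldots,a_s$ lie in one class, because they complete the same petal. This class is not $V_r$, since $\Gamma$ is $K_{s,t}$-free. So it is paired with another class in (\ref{eq:sum}). The vertex $b$ of a petal in that other class satisfies
\[
\Nm(a_1+b)=\cdots=\Nm(a_s+b).
\]
The common value is not zero, as the $a_i$ are distinct. Put $z=1/(a_s+b)$ and $c_i=1/(a_i-a_s)$ for $i<s$. Then $(a_i+b)/(a_s+b)=(z+c_i)/c_i$, so $\Nm(z+c_i)=\Nm(c_i)$ for all $i<s$. By (a) there are at most $(s-1)!<t$ choices of $z$, and hence of $b$. This contradicts the disjointness of the petals, and the lower bound is proved.

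\medskip
We turn to the upper bound. Put
\[
\beta=\frac1s+\frac1{2(s-1)},\qquad\hbox{so that}\qquad \beta\le\frac7{12}\quad\hbox{and}\quad s\beta\le\frac74 .
\]
From now on $n$ is large, and $A\lesssim B$ means $A\le B(\log n)^{C}$ for some $C=C(r,s,t)$. Let $H$ be a $\K$-free $r$-graph on $n$ vertices. We may assume that $|H|\ge n^{r-\beta}$.

A random partition of the vertices yields an $r$-partite $G_0\subseteq H$ with classes $V_1,\ldots,V_r$ and at least $r!\,r^{-r}|H|$ edges. An \emph{$i$-face} $f$ is a choice of one vertex $f_j\in V_j$ for each $j\ne i$. For an $i$-face $f$ and $G'\subseteq G_0$ write
$$G'(f)=\{v\in V_i\,:\,f\cup\{v\}\in G'\}.$$

We first make the sizes of these sets comparable. For each edge of $G_0$ and each $i$, let $f$ be the $i$-face of the edge and round $|G_0(f)|$ up to a power of two. This sorts the edges into at most $(\log_2n+2)^r$ groups. Let $G$ be the largest group, let $d_1,\ldots,d_r$ be its rounded values, and put
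\[
N=|G|,\qquad p=N/n^r,\qquad \Lambda=2(\log_2n+2)^r.
\]
Every $i$-face with $G(f)\neq\emptyset$ has $d_i/2<|G_0(f)|\le d_i$, and $2|G_0|\le\Lambda N$. Hence
\begin{equation}\label{eq:regular}
\begin{array}{c}
|G(f)|\le d_i\hbox{ for every $i$-face $f$, and}\\[2pt]
\hbox{at most $\Lambda N/d_i$ of the $i$-faces have $G(f)\ne\emptyset$.}
\end{array}
\end{equation}
Also $N\le n^{r-1}d_i$, so we can write
\[
d_i=\mu_i\,pn\qquad\hbox{with }\mu_i\ge1 .
\]
Since $|H|\lesssim N$, we have $p\gtrsim n^{-\beta}$, and our task is to prove $p\lesssim n^{-\beta}$. Note that
\begin{equation}\label{eq:large}
d_i\gtrsim n^{5/12}\qquad\hbox{and}\qquad p^sn^2\gtrsim n^{1/4}.
\end{equation}

Let $\Delta_i$ be the largest number of edges of $G$ through two given vertices, one of which is in $V_i$. By (\ref{eq:regular}),
\begin{equation}\label{eq:pair}
\begin{array}{c}
\hbox{a vertex of $V_i$ and a vertex of $V_j$ lie together in}\\[2pt]
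\hbox{at most $n^{r-3}d_l$ edges of $G$, for each $l\notin\{i,j\}$.}
\end{array}
\end{equation}

An \emph{$i$-tuple} is a sequence $T$ of $s$ distinct vertices of $V_i$. Its \emph{common link} $L(T)$ is the set of $i$-faces $f$ with $T\subseteq G(f)$. As $G$ is $\K$-free, $L(T)$ does not have $t$ pairwise disjoint members. Let $C(T)$ be the union of a maximal family of pairwise disjoint members. Then $|C(T)|\le rt$, and every member of $L(T)$ meets $C(T)$. Each member, together with the first entry of $T$, forms an edge of $G$. Therefore
\begin{equation}\label{eq:cover}
|L(T)|\le rt\,\Delta_i .
\end{equation}
The sets $C(T)$ are fixed for the rest of the proof.

\begin{defn}\label{def:arrow}
For $G'\subseteq G$ and $i\ne j$, let $R_{ij}(G')$ be the set of pairs $(T,f)$ such that $T$ is an $i$-tuple, $f$ is an $i$-face, $T\subseteq G'(f)$ and $f_j\in C(T)$. We say that $G'$ \emph{has the arrow} $i\to j$ if
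\[
|R_{ij}(G')|\ge\theta Nd_i^{s-1},\qquad\hbox{where }\ \theta=\frac{2^{-r^2s}\Lambda^{1-s}}{2r}.
\]
\end{defn}
Here $\theta\gtrsim1$, and the threshold does not depend on $G'$. In particular, deleting edges never creates an arrow.

\begin{proposition}\label{prop:arrow}
If $G'\subseteq G$ and $|G'|\ge2^{-r^2}N$, then for every $i$ some arrow of $G'$ leaves $i$. Moreover,
\begin{equation}\label{eq:degree}
Nd_i^{s-1}\lesssim n^s\Delta_i\qquad\hbox{for every }i.
\end{equation}
\end{proposition}
\begin{proof}
Summing over $i$-faces, convexity and (\ref{eq:regular}) give
\[
\sum_f|G'(f)|^s\ge|G'|^s\left(\frac{d_i}{\Lambda N}\right)^{s-1}\ge 2r\theta Nd_i^{s-1}.
\]
The left side counts pairs $(T,f)$ with $T\in G'(f)^s$. The pairs in which $T$ has a repeated entry number at most $s^2\sum_f|G'(f)|^{s-1}\le s^2Nd_i^{s-2}$. By (\ref{eq:large}) this is less than $r\theta Nd_i^{s-1}$. So at least $r\theta Nd_i^{s-1}$ pairs consist of an $i$-tuple $T$ and a member of $L(T)$. Each of them belongs to some $R_{ij}(G')$, which proves the first claim. By (\ref{eq:cover}) there are at most $rt\,n^s\Delta_i$ such pairs, and taking $G'=G$ gives (\ref{eq:degree}).
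\end{proof}

\begin{proposition}\label{prop:stable}
After renumbering the classes, there is a $G_1\subseteq G$ such that every $G'\subseteq G_1$ with $|G'|\ge|G_1|/2$ has both arrows $1\to2$ and $2\to3$.
\end{proposition}
\begin{proof}
Start from $G$. As long as the current hypergraph has a subhypergraph that keeps at least half of its edges but loses an arrow, pass to that subhypergraph. There are at most $r(r-1)$ arrows to lose, so we stop at some $G_1$ with $|G_1|\ge2^{-r^2}N$. By Propositions~\ref{prop:arrow} and~\ref{prop:parity}, $G_1$ has arrows $i\to j\to l$ with $i,j,l$ distinct. Call these indices $1,2,3$. Since the process stopped, both arrows are present in every subhypergraph with at least $|G_1|/2$ edges.
\end{proof}

The arrow $1\to2$ says that many $1$-tuples have a large common link through a single vertex of $V_2$. We shall need this for tuples taken from sets $S$ that we do not control, and which may be much smaller than $d_1$. The next statement provides it, on average over the tuples in $S$. Put
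\[
\lambda=\frac{\theta^2Nd_1^{s-1}}{2rt\,n^s}.
\]

\begin{proposition}\label{prop:hereditary}
There is a $G_2\subseteq G_1$ with $|G_2|\ge|G_1|/2$ such that, for every $1$-face $f$ and every $S\subseteq G_2(f)$,
\begin{equation}\label{eq:hereditary}
\sum_{g:\,g_2=f_2}|S\cap G(g)|^s\ge\lambda|S|^s,
\end{equation}
where $g$ runs over $1$-faces.
\end{proposition}
\begin{proof}
For a $1$-face $f$ and $S\subseteq V_1$, let $\nu_f(S)$ be the $s$-th root of the left side of (\ref{eq:hereditary}). Call $S$ \emph{light for $f$} if $\nu_f(S)\le\lambda^{1/s}|S|$. If $S$ and $S'$ are disjoint, then Minkowski's inequality gives $\nu_f(S\cup S')\le\nu_f(S)+\nu_f(S')$. So a disjoint union of light sets is light.

For every $f$, choose a maximal subset $B(f)$ of $G_1(f)$ that is light for $f$; one exists because the empty set is light. Let $B\subseteq G_1$ consist of the edges $f\cup\{v\}$ with $v\in B(f)$, and let $G_2=G_1\setminus B$. By maximality, no nonempty subset of $G_2(f)$ is light for $f$. This gives (\ref{eq:hereditary}).

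It remains to show that $|B|<|G_1|/2$. Otherwise $B$ has the arrow $1\to2$ by Proposition~\ref{prop:stable}. Let $M$ be the number of triples $(T,f,g)$ such that $(T,f),(T,g)\in R_{12}(B)$ and $f_2=g_2$. On $R_{12}(B)$ the pair $(T,f_2)$ takes at most $rt\,n^s$ values, because $f_2\in C(T)$. By the Cauchy--Schwarz inequality,
\[
M\ge\frac{(\theta Nd_1^{s-1})^2}{rt\,n^s}=2\lambda Nd_1^{s-1}.
\]
Each of these triples has $T\subseteq B(f)\cap G(g)$, and so
\[
M\le\sum_f\nu_f(B(f))^s\le\lambda\sum_f|B(f)|^s\le\lambda Nd_1^{s-1},
\]
a contradiction.
\end{proof}

We now pass to links. For $\rho\in V_3\times\cdots\times V_r$, the \emph{link} of $\rho$ is the bipartite graph of all pairs $(v,u)\in V_1\times V_2$ that form an edge of $G_2$ together with $\rho$. For $U\in V_2^b$, with repetitions allowed, let $S(\rho,U)\subseteq V_1$ be the common neighbourhood of the entries of $U$ in this graph. Define
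\[
Q_{a,b}=\sum_\rho\ \sum_{U\in V_2^b}|S(\rho,U)|^a .
\]
Thus $Q_{a,b}$ counts the triples $(\rho,T,U)$ with $T\in V_1^a$ and $U\in V_2^b$ completely joined in the link of $\rho$. From (\ref{eq:regular}) we get
\begin{equation}\label{eq:stars}
Q_{s,1}\le Nd_1^{s-1}\qquad\hbox{and}\qquad Q_{1,s}\le Nd_2^{s-1}.
\end{equation}
The two arrows pull $Q_{s,s}$ in opposite directions. The arrow $2\to3$ forces it to be large, and the arrow $1\to2$ forces it to be small. Put
\[
k=\frac{Nd_2^{s-1}}{n^{s+r-3}}.
\]

\begin{proposition}\label{prop:Q}
We have
\begin{align}
Q_{s,s}&\gtrsim Nd_2^{s-1}k^{s-1},\label{eq:Qlower}\\
\lambda\, Q_{s,s}&\lesssim\Delta_1\,(Q_{1,s}+Q_{s,s-1}).\label{eq:Qupper}
\end{align}
\end{proposition}
\begin{proof}
Let $\mathcal{P}$ be the set of pairs $(\rho,U)$ such that $U$ is a $2$-tuple and $\rho_3\in C(U)$. Then $|\mathcal{P}|\le rt\,n^{s}n^{r-3}$. By Proposition~\ref{prop:stable}, $G_2$ has the arrow $2\to3$, so
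\[
\sum_{(\rho,U)\in\mathcal{P}}|S(\rho,U)|=|R_{23}(G_2)|\ge\theta Nd_2^{s-1}.
\]
Convexity yields $Q_{s,s}\ge(\theta Nd_2^{s-1})^s/(rt\,n^{s+r-3})^{s-1}$, which is (\ref{eq:Qlower}).

To prove (\ref{eq:Qupper}), fix $\rho$ and $U\in V_2^{s-1}$, and let $S=S(\rho,U)$. For $u\in V_2$ let
\[
S_u=S(\rho,(U,u))=S\cap G_2(u,\rho),
\]
where $(u,\rho)$ is regarded as a $1$-face. For $\rho'\in V_3\times\cdots\times V_r$ put $m_{u,\rho'}=|S_u\cap G(u,\rho')|$. Applying (\ref{eq:hereditary}) to each $S_u$ gives
\[
\lambda\sum_u|S_u|^s\le\sum_{u,\rho'}m_{u,\rho'}^s .
\]
Write $(m)_s=m(m-1)\cdots(m-s+1)$. Every integer $m\ge0$ satisfies $m^s\le(2s)^s(m+(m)_s)$, as one sees by separating the cases $m<2s$ and $m\ge2s$. We bound the two resulting sums.

A vertex of $S_u$ lies in at most $\Delta_1$ edges together with $u$. Hence
\[
\sum_{u,\rho'}m_{u,\rho'}\le\Delta_1\sum_u|S_u|.
\]
The number $(m_{u,\rho'})_s$ counts certain $1$-tuples $T\subseteq S$ with $(u,\rho')\in L(T)$. Hence (\ref{eq:cover}) gives
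\[
\sum_{u,\rho'}(m_{u,\rho'})_s\le\sum_{\hbox{\scriptsize$1$-tuples }T\subseteq S}|L(T)|\le rt\,\Delta_1|S|^s .
\]
Altogether,
\[
\lambda\sum_u|S_u|^s\le(2s)^s\,rt\,\Delta_1\Big(\sum_u|S_u|+|S|^s\Big).
\]
Summing over $\rho$ and $U$ gives (\ref{eq:Qupper}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the estimate $p\lesssim n^{-\beta}$ is left. Substituting $N=pn^r$ and $d_i=\mu_ipn$, we have
\begin{equation}\label{eq:values}
\lambda\gtrsim\mu_1^{s-1}p^sn^{r-1}\qquad\hbox{and}\qquad k=\mu_2^{s-1}p^sn^2 .
\end{equation}
In particular $k\ge1$ by (\ref{eq:large}). We claim that
\begin{equation}\label{eq:Dlower}
\Delta_1\gtrsim\mu_1\mu_2^2\,p^{2s}n^{r+1}.
\end{equation}

Suppose first that $Q_{1,s}\ge Q_{s,s-1}$. Then Proposition~\ref{prop:Q}, (\ref{eq:stars}) and (\ref{eq:values}) give
\[
\Delta_1\gtrsim\lambda\,\frac{Q_{s,s}}{Q_{1,s}}\gtrsim\lambda k^{s-1}\ge\lambda k\gtrsim\mu_1^{s-1}\mu_2^{s-1}p^{2s}n^{r+1}.
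\]
Now suppose that $Q_{1,s}<Q_{s,s-1}$. We can write $Q_{s,b}=\sum_{\rho,T}w(\rho,T)^b$, where $T$ runs over $V_1^s$ and $w(\rho,T)$ is the number of common neighbours of $T$ in the link of $\rho$. H\"older's inequality therefore gives
\[
Q_{s,s-1}\le Q_{s,s}^{(s-2)/(s-1)}\,Q_{s,1}^{1/(s-1)} .
\]
Using Proposition~\ref{prop:Q}, (\ref{eq:stars}) and (\ref{eq:values}) again,
\[
\Delta_1\gtrsim\lambda\left(\frac{Q_{s,s}}{Q_{s,1}}\right)^{1/(s-1)}\gtrsim\lambda k\,\frac{d_2}{d_1}\gtrsim\mu_1^{s-2}\mu_2^{s}\,p^{2s}n^{r+1}.
\]
As $s\ge3$ and $\mu_1,\mu_2\ge1$, either case implies (\ref{eq:Dlower}).

Next we bound $\Delta_1$ from above. For every $j\ne3$, at least one of the indices $1,2$ is outside $\{3,j\}$. So (\ref{eq:pair}) gives
\[
\Delta_3\le n^{r-3}\max(d_1,d_2)\le\mu_1\mu_2\,pn^{r-2}.
\]
Putting this into (\ref{eq:degree}) with $i=3$ we obtain $d_3^{s-1}\lesssim\mu_1\mu_2n^{s-2}$, and hence
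\[
d_3\lesssim\mu_1\mu_2\,n^{1-\frac1{s-1}} .
\]
In the same way (\ref{eq:pair}) gives $\Delta_1\le n^{r-3}\max(d_2,d_3)$. Since $d_2=\mu_2pn\le\mu_2d_3$, it follows that
\begin{equation}\label{eq:Dupper}
\Delta_1\lesssim\mu_1\mu_2^2\,n^{r-2-\frac1{s-1}} .
\end{equation}
Comparing (\ref{eq:Dlower}) with (\ref{eq:Dupper}), the factors $\mu_1\mu_2^2$ cancel and
\[
p^{2s}\lesssim n^{-3-\frac1{s-1}}=n^{-2s\beta}.
\]
So $|H|\lesssim N=pn^r\lesssim n^{r-\beta}$, as required.
\end{proof}

\section{Remark}
For fixed $r$, with $s\to\infty$ and $t$ large in terms of $s$, the exponent of $\ex(n,\K)$ falls short of $r$ by $(1+o(1))/s$ when $r$ is even. By Theorem~\ref{thm:main}, it falls short by between $(3/2+o(1))/s$ and $(2+o(1))/s$ when $r$ is odd.

The loss in our argument is in the use of (\ref{eq:cover}). Proposition~\ref{prop:hereditary} controls only an average over the tuples in $S$, and this average might come from a few tuples whose common links have size close to $\Delta_1$. We do not know how to exclude this, but we expect that the upper bound in Conjecture~\ref{conj:MV} holds in all odd uniformities.

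\begin{conj}
If $r\ge3$ is odd and $s,t\ge3$, then $\ex(n,\K)=O(n^{r-2/s})$.
\end{conj}

\section{AI-assistant disclosure}
The arguments and the text of this note were produced by an AI language model. They have not been checked by a human reader.

\end{document}
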